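# Convergence and rates for successive standardization of rectangular arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Efron's algorithm alternately standardizes the rows and columns of an $n\times k$ matrix to mean 0 and variance 1. Olshen and Rajaratnam asserted that it converges for almost every input, and exponentially fast, but their arguments are not valid, even as corrected. We prove that every orbit converges to a fixed point or a two-cycle, and that every two-cycle is unstable when $n,k\ge3$. This establishes almost-everywhere convergence for all such shapes. For square arrays we give an explicit criterion for convergence and an explicit iteration bound. We prove almost-everywhere exponential convergence when $\gcd(n,k)=1$ or $\min(n,k)=3$. For Gaussian arrays with $k\le n$, we show that with overwhelming probability the contraction factor per cycle is $3/(k+1)+o(1)$ as $n\to\infty$, uniformly in $k$.

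## 1. Introduction

Throughout, $n,k\ge3$. Let $\mathsf R$ standardize each row of a real $n\times k$ matrix by subtracting its mean and dividing by its standard deviation (computed with divisor $k$). Let $\mathsf C$ do the same for columns. Their ranges $\mathcal R$ and $\mathcal C$ are products of spheres. Matrices in $\mathcal R\cap\mathcal C$ are *doubly standardized*.

Efron's algorithm applies $\mathsf R$ and $\mathsf C$ alternately, starting with either, to produce $X^{(0)},X^{(1)},\dots$. One *cycle* is the map $F=\mathsf R\circ\mathsf C$ on $\mathcal R$. A *two-cycle* is a pair $X\neq Y$ with $\mathsf C(X)=Y$ and $\mathsf R(Y)=X$.

### Previous work

Efron [3] used the algorithm on microarray data. He reported rapid convergence and noted that double standardization can fail in small examples. Ten Berge and Kiers [11] treated the simpler iteration that only centers rows and rescales columns. The general theory of alternating projections gives convergence to critical points [1] and local linear convergence near transversal intersections [5]. It does not show that the intersection is reached from a distant starting point.

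Olshen and Rajaratnam [8] stated that almost every input converges to a doubly standardized matrix. They later withdrew the martingale theorem underlying their proof and gave a replacement argument [9, 10]. In [9] they also asserted almost-everywhere exponential convergence. These later arguments do not prove either assertion.

The convergence argument in [9, §4] infers that the squares of consecutive iterates have the same limit from the fact that both limits have expectation 1. The correction [10] concedes that this is not known, and the facts it uses instead also hold in the following example.

**Example 1.** Let $X=2^{-1/2}(1,-1,-1)^T(2,-1,-1)$. Then $\mathsf C(X)=X^T\ne X$ and $\mathsf R(X^T)=X$. After random row and column permutations and a random sign, the input is exchangeable and symmetric, and no standard deviation ever vanishes. The algorithm nevertheless fails to converge.

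The rate argument in [9] uses nothing about an orbit except that it converges, and that is not enough.

**Example 2.** Start, rows first, from $\begin{pmatrix}1&1\\0&1\end{pmatrix}\otimes\begin{pmatrix}1&-1\\-1&1\end{pmatrix}$. The orbit converges, but the entries of the upper right block of $X^{(m)}$ have modulus $\sqrt{2/(m+1)}$.

### Results

Matrix norms are Frobenius norms unless marked otherwise.

**Theorem 1 (every input).** If $X^{(1)}$ and $X^{(2)}$ are defined, then all iterates are defined, and they converge to a doubly standardized matrix or to a two-cycle.

Suppose also that $n=k$ and that the doubly centered version of $X^{(1)}$ has rank $n-1$. Let $\sigma$ be the geometric mean of its nonzero singular values. Then the iterates converge to a doubly standardized matrix, and
$$\frac1{n^2}\|X^{(m+1)}-X^{(m)}\|^2\le\frac2m\log\frac{n}{\sigma\sqrt{n-1}}\qquad(m\ge1).$$

**Theorem 2 (almost every input).** For all $n,k\ge3$, the derivative of $F$ at any two-cycle has an eigenvalue greater than 1. Lebesgue-almost every input converges to a doubly standardized matrix $X^\infty$.

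**Theorem 3 (exponential convergence).** If $\gcd(n,k)=1$ or $\min(n,k)=3$, then for almost every input
$$\limsup_m\|X^{(m)}-X^\infty\|^{1/m}<1.$$

**Theorem 4 (sharp rate).** There is an absolute constant $K$ with the following property. Let $3\le k\le n$, let the input have independent standard Gaussian entries, and start with rows. Suppose $L\ge\log n$ and $\eta:=KL^{5/2}n^{-1/2}\le1/10$. With probability at least $1-Ke^{-L}$,
$$\max_{i,j}|X^{(m)}_{ij}-X^\infty_{ij}|\le\eta\Big(\frac3{k+1}+\eta\Big)^{(m-2)/2}\qquad(m\ge2),$$
and the largest eigenvalue of $DF(X^\infty)$ other than 1 is within $\eta$ of $3/(k+1)$.

For $k=3$, the factor $3/4$ predicts about 32 cycles to reduce a squared error by $10^{-8}$. The simulations in [8, Table 2] average 34.

One case of the rate question remains open. When $\gcd(n,k)>1$ and $\min(n,k)\ge4$, I do not prove that the slowly converging inputs form a null set. In the setting of Theorem 4 their probability is at most $Ke^{-cn^{1/5}}$.

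The main step is Proposition 2. It shows that two-cycles, and the tangential intersections of $\mathcal R$ and $\mathcal C$ that matter for Theorem 3, are unstable for the same spectral reason.

**Notation.** Let $U\subset\mathbb R^n$ and $V\subset\mathbb R^k$ be the subspaces of vectors with sum zero. Let $P$ be the orthogonal projection onto either. Thus $U\otimes V$ is the space of doubly centered matrices. For a vector $t$, its mean is $\bar t$, and $\hat t$ is the operator $P\operatorname{diag}(t)$ on the zero-sum subspace. The $i$th row of $X$ is $X_i$, and $\circ$ is the entrywise product. Positive constants $c,K$ may change from line to line.

For $s\in\mathbb R^k$ with positive entries, direct multiplication and the Cauchy–Schwarz inequality give
$$(\widehat{1/s})^{-1}=\operatorname{diag}(s)-\frac{ss^T}{\sum_js_j},\qquad \operatorname{tr}(\widehat{1/s})^{-1}\le(k-1)\bar s.\tag{1}$$

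## 2. Proof of Theorem 1

**Lemma 1.** Let $Y\in\mathcal C$ have row standard deviations $r_i>0$. Then every column of $X=\mathsf R(Y)$ has standard deviation at least $\bar r^2/(2\sqrt n)$.

*Proof.* Let $b$ be the vector of row means of $Y$. Then $b\in U$ and $\sum_i(r_i^2+b_i^2)=n$. If $x,y$ are corresponding columns of $X,Y$, then $w:=y-b=r\circ x$ lies in $U$, and
$$|w|\ge\sqrt n\big(1-\sqrt{1-\bar r^2}\big)\ge\sqrt n\,\bar r^2/2.$$
Also $|Px||w|\ge\langle x,w\rangle=\sum_iw_i^2/r_i\ge|w|^2/\sqrt n$. The standard deviation of $x$ is $|Px|/\sqrt n$, so the claim follows. ∎

By the lemma and its transpose, all iterates are defined. Put $\Phi(X,Y)=\langle X,Y\rangle/(nk)$ on $\mathcal R\times\mathcal C$. For $m\ge1$, let $\rho_m$ be its value at the pair formed by $X^{(m)}$ and $X^{(m+1)}$. Then $\rho_m>0$ is the mean of the standard deviations used in step $m+1$, and
$$\|X^{(m+1)}-X^{(m)}\|^2=2nk(1-\rho_m).$$
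If step $m+2$ is a row step, with standard deviations $r_i$, then
$$nk(\rho_{m+1}-\rho_m)=\tfrac12\sum_ir_i\,|X_i^{(m+2)}-X_i^{(m)}|^2.\tag{2}$$
The analogous identity holds for column steps. So $\rho_m$ increases to a limit $\rho$, and by Lemma 1 all standard deviations are bounded away from zero.

We now follow the Łojasiewicz scheme of [1]. Put $\tau_m=\rho-\rho_m$ and $\Delta_m=\|X^{(m+2)}-X^{(m)}\|$. By (2), $\tau_m-\tau_{m+1}\ge c\Delta_m^2$. At the $m$th pair, one partial gradient of $\Phi$ vanishes, and the other vanishes once $X^{(m)}$ is replaced by $X^{(m+2)}$. Hence the gradient has norm at most $K\Delta_m$.

For an analytic function on a compact analytic manifold, Łojasiewicz's inequality gives $\theta\in(\frac12,1)$ with $|\Phi-\rho|^\theta\le K|\nabla\Phi|$ wherever $\Phi$ is close to $\rho$. Thus $\tau_m^\theta\le K\Delta_m$ for large $m$. By concavity of the powers,
$$\Delta_m\le K(\tau_m^{1-\theta}-\tau_{m+1}^{1-\theta}),\qquad \tau_m\le K(\tau_m^{2-2\theta}-\tau_{m+1}^{2-2\theta}).$$
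Therefore
$$\sum_m\Delta_m<\infty,\qquad\sum_m(\rho-\rho_m)<\infty.\tag{3}$$
The odd and even iterates converge. By continuity, their limits are exchanged by $\mathsf R$ and $\mathsf C$.

For $n=k$ we use a determinant as a potential, in the spirit of the permanent in matrix scaling [6]. Let $D_m$ be the absolute determinant of $PX^{(m)}P$ on $V$. A column step with standard deviations $s$ multiplies this matrix on the right by $\widehat{1/s}$, and a row step acts similarly on the left. By (1) and the AM–GM inequality,
$$D_{m+1}\ge\rho_m^{-(n-1)}D_m.$$
We have $D_1=\sigma^{n-1}$. Since $\|X^{(m)}\|=n$, we also have $D_m\le(n/\sqrt{n-1})^{n-1}$. Hence
$$\sum_m(1-\rho_m)\le\sum_m\log\frac1{\rho_m}\le\log\frac n{\sigma\sqrt{n-1}}.$$
As $1-\rho_m$ is nonincreasing, this gives $\rho=1$ and the stated bound. ∎

## 3. Instability

### 3.1. Statement

A *stress* of a doubly standardized $X$ is a pair $(\delta,\beta)\in U\times V$ with $\hat\delta X=X\hat\beta$. Equivalently, for some $\alpha\in V$ and $\alpha'\in U$,
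$$\alpha_j+\beta_jX_{ij}=\alpha_i'+\delta_iX_{ij}\quad\text{for all }i,j.\tag{4}$$
Stresses thus parametrize the common normals of $\mathcal R$ and $\mathcal C$ at $X$ that are orthogonal to the trivial normals $X$ and $\mathbf 1\mathbf 1^T$. We treat two situations together.

**(I) A two-cycle $(X,Y)$.** Let $s_j$ be the column standard deviations of $X$ and $r_i$ the row standard deviations of $Y$. Then $\bar r=\bar s=\rho<1$. Put
$$Z=PX,\qquad W=YP=\operatorname{diag}(r)X,\qquad A=\widehat{1/s},\qquad B=(\widehat{1/r})^{-1}.$$
Then $W=ZA=BZ$. Call the two-cycle *stable* if, for all $H\in T_X\mathcal R$ and $H'\in T_Y\mathcal C$,
$$2\langle H,H'\rangle\le\sum r_iH_{ij}^2+\sum s_jH_{ij}'^2.\tag{5}$$

**(II) A doubly standardized $X$ with a nonzero stress.** Put $W=Z=X$, $A=\hat\beta$ and $B=\hat\delta$. Call the stress *stable* if $\sum(\beta_j-\delta_i)H_{ij}^2\le0$ for all $H\in T_X\mathcal R\cap T_X\mathcal C$.

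**Proposition 2.** No two-cycle is stable. If $\gcd(n,k)=1$ and $\{n,k\}\ne\{3,4\}$, no nonzero stress is stable.

For the rest of this section, assume stability. Transposition preserves this assumption. It replaces $(W,Z,A,B)$ by $(Z^T,W^T,B^{-1},A^{-1})$ in (I), and by $(X^T,X^T,-B,-A)$ in (II).

In both cases $BW=WA$. For $N\in U\otimes V$, let $\tilde N=BN$ in (I) and $\tilde N=N$ in (II). Define
$$q(N)=\langle N,NA-BN\rangle,\qquad\mathcal D(N)=\big(\operatorname{diag}(\tilde NW^T),\ \operatorname{diag}(Z^TN)\big).$$
Stability implies
$$\mathcal D(N)=0\ \Longrightarrow\ q(N)\le0.\tag{6}$$
In (II) this is the definition. In (I), take $H=\operatorname{diag}(r)^{-1}BN$ and $H'=N\operatorname{diag}(s)^{-1}$. These are tangent when $\mathcal D(N)=0$. They satisfy $\langle H,H'\rangle=\sum s_jH_{ij}'^2=\langle N,NA\rangle$ and $\sum r_iH_{ij}^2=\langle N,BN\rangle$, so (5) gives (6).

### 3.2. Spectral structure

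The equation $\hat tu=\lambda u$ says that $(t_i-\lambda)u_i$ does not depend on $i$. So $\hat t$ has two kinds of eigenvalues.

* A *cluster* eigenvalue is a repeated value of $t$. Its eigenspace consists of the zero-sum vectors supported on the cluster $\{i:t_i=\lambda\}$. Eigenvectors for other eigenvalues are constant on that cluster.
* A *Cauchy* eigenvalue is a root of $\sum_i1/(t_i-\lambda)$. It is simple, with eigenvector $u_\lambda=1/(t-\lambda)$. There is exactly one between consecutive distinct values of $t$.

We use the same terms for inverses of such operators. Two consequences will be needed.

**(P1)** *The pairwise products of $p$ eigenvectors with distinct eigenvalues span a space of dimension at most $p-1$.*

Indeed, Cauchy vectors satisfy $u_\lambda\circ u_\mu=(u_\lambda-u_\mu)/(\lambda-\mu)$. A cluster vector times a Cauchy vector is a multiple of the cluster vector. Vectors from different clusters have product zero.

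**(P2)** *If $N$ is doubly centered, has rank at least 2 and no zero column, and $N\hat t=0$, then $t=0$.*

Indeed, 0 must be a cluster eigenvalue, and its cluster contains every index.

Let $U_\lambda$ and $V_\lambda$ be the eigenspaces of $B$ and $A$. The spaces $U_\mu\otimes V_\lambda$ are $q$-orthogonal, and on each one $q(N)=(\lambda-\mu)\|N\|^2$. Since $BW=WA$, there are singular value decompositions
$$W=\sum_{l=1}^dw_lu_lv_l^T,\qquad Z=\sum_{l=1}^dz_lu_lv_l^T,$$
with $u_l\in U_{\lambda_l}$, $v_l\in V_{\lambda_l}$ and $\lambda_1\ge\dots\ge\lambda_d$. Here $w_l=\lambda_lz_l>0$ in (I), and $w_l=z_l>0$ in (II).

Call the $\lambda_l$ *active*. Call the eigenvalues of $B$ on $U\cap\ker W^T$, and those of $A$ on $V\cap\ker W$, *idle*. A number could be both active and idle. Put
$$\omega_l=w_lz_l,\qquad\langle f\rangle=\frac{\sum_l\omega_lf(\lambda_l)}{\sum_l\omega_l},\qquad G(x)=\sum_l\frac{\omega_l}{x-\lambda_l}.$$

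In (I) we have $\sum\omega_l=nk\rho$, $\sum\omega_l\lambda_l=\|W\|^2\le nk$, and $\sum\omega_l/\lambda_l=\|Z\|^2\ge nk\rho^2$. In (II) we have $\sum\omega_l\lambda_l=n\sum\beta_j=0$. Together with (1), this gives
$$\begin{aligned}
\text{(I):}\quad&\operatorname{tr}B\le(n-1)\rho,\quad\operatorname{tr}A^{-1}\le(k-1)\rho,\quad\langle\lambda\rangle\le1/\rho,\quad\langle1/\lambda\rangle\ge\rho;\\
\text{(II):}\quad&\operatorname{tr}B=\operatorname{tr}A=\langle\lambda\rangle=0.
\end{aligned}\tag{7}$$

We next factor $G$. Put $\delta_i=p_i=r_i$ in (I), and $p_i=1$ in (II). In both cases the vector $\phi=(A-\delta_i)X_i$ does not depend on $i$, and
$$\sum_ip_iX_i=0,\qquad\sum_ip_iX_iX_i^T=\sum_l\omega_lv_lv_l^T.$$
Take resolvents of $A$ on the row space $V'=\operatorname{span}(v_l)$, and put $h(x)=(A-x)^{-1}\phi$. Then
$$(x-A)^{-1}X_i=\frac{X_i-h(x)}{x-\delta_i}.$$
Let $\psi(x)=\sum_ip_i/(x-\delta_i)$. Its zeros are the Cauchy eigenvalues of $B$. Summing the last display with weights $p_i$ gives $\sum_ip_iX_i/(x-\delta_i)=\psi(x)h(x)$. Pairing the same display with $p_iX_i$ and summing then gives
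$$G(x)=\psi(x)\big(k-|h(x)|^2\big).\tag{8}$$

### 3.3. Two consequences of stability

Let $a(x)$ be the number of eigenvalues of $A$ greater than $x$. Let $b(x)$ be the number of eigenvalues of $B$ less than $x$. Both count multiplicity. Let $W_\lambda$ be the component of $W$ in $U_\lambda\otimes V_\lambda$.

**Lemma 3.** If $\operatorname{rank}W_\lambda\ge2$, then $a(\lambda)+b(\lambda)\le1$. If $\lambda$ is also idle for $B$, then $a(\lambda)=0$.

*Proof.* Here $\lambda$ is a cluster eigenvalue on both sides, with row cluster $I$ and column cluster $J$. The rows of $W$ in $I$ have equal norms and equal components orthogonal to $V_\lambda$. So $W_\lambda$, viewed as an $I\times J$ matrix, has no zero row. The same argument applied to $Z$ shows that it has no zero column. Let
$$\mathfrak t=\{(t,t')\in\mathbb R^I\times\mathbb R^J:\hat tW_\lambda=W_\lambda\hat t'\}.$$
By (P2), each of $t,t'$ determines the other. Hence
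$$\dim\mathfrak t-1\le\min(\dim U_\lambda,\dim V_\lambda).$$
Suppose $\dim\mathfrak t-1=\dim U_\lambda$. Then every $t$ occurs, so the range of $W_\lambda$ is invariant under $\hat{\mathbf e}_i=(P\mathbf e_i)(P\mathbf e_i)^T$ for each coordinate vector $\mathbf e_i\in\mathbb R^I$. As no row vanishes, the range contains every $P\mathbf e_i$. It is then all of $U_\lambda$, so $\lambda$ is not idle for $B$.

Let $\mathcal M$ be the sum of the spaces $U_\lambda\otimes V_\mu$ with $\mu>\lambda$ and $U_\mu\otimes V_\lambda$ with $\mu<\lambda$. Then $q$ is positive definite on $\mathcal M$, and $\mathcal D(\mathcal M)\subset U_\lambda\times V_\lambda$.

After rescaling its two components, $\mathfrak t$ is the annihilator of $\mathcal D(U_\lambda\otimes V_\lambda)$ in $\mathbb R^I\times\mathbb R^J$. Its element $(\mathbf 1,\mathbf 1)$ also annihilates $\mathcal D(\mathcal M)$. So $\dim\mathfrak t-1$ linear conditions on $N\in\mathcal M$ ensure that $\mathcal D(N+N_0)=0$ for some $N_0\in U_\lambda\otimes V_\lambda$. Since $q(N+N_0)=q(N)$, condition (6) forces
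$$a(\lambda)\dim U_\lambda+b(\lambda)\dim V_\lambda=\dim\mathcal M\le\dim\mathfrak t-1.$$
Both claims follow. ∎

**Lemma 4.** Let $\nu$ be idle for $B$, with $a(\nu)\ge1$.

1. Every idle eigenvalue of $A$ is at most $\nu$.
2. The number $\nu$ is not active, and $G(\nu)\le0$.
3. If $a(\nu)\ge2$, then $\nu$ is a Cauchy eigenvalue of $B$ and $G(\nu)=0$.

*Proof.* Take $0\ne u\in U_\nu\cap\ker W^T$. For $v\in V$, the vector $\mathcal D(uv^T)$ is a multiple of $(u\circ Wv,0)$. By (6),
$$u\circ Wv=0\ \Longrightarrow\ \langle v,(A-\nu)v\rangle\le0.\tag{9}$$
This proves part 1. In particular $\lambda_1>\nu$.

If $\nu$ is a Cauchy eigenvalue, then it is simple, hence not active, and (8) gives $G(\nu)=0$.

Suppose instead that $\nu$ has cluster $I$. On the span of the $V_\mu$ with $\mu>\nu$, the map $v\mapsto u\circ Wv$ takes values in $\mathbb Ru$. So (9) gives $a(\nu)=1$, which proves part 3. Also, if two rows $X_i,X_{i'}$ in $I$ coincide, we may take $u=\mathbf e_i-\mathbf e_{i'}$ in (9) and obtain
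$$\langle v,(A-\nu)v\rangle\le0\quad\text{for all }v\in V\text{ with }v\perp X_i.\tag{10}$$

By Lemma 3, $\operatorname{rank}W_\nu\le1$. Suppose $W_\nu=w_lu_lv_l^T$. Then $\dim U_\nu\ge2$, so $|I|\ge3$. The rows of $X$ in $I$ differ only in the sign of their nonzero $v_l$-components, so two of them coincide. Some vector $v_1+tv_l$ is orthogonal to these rows, contradicting (10). Thus $\nu$ is not active.

All rows in $I$ therefore equal $h(\nu)$, and (10) applies. Let $y=(A-\nu)^{-1}X_i=h'(\nu)$. Letting $x\to\nu$ in (8) gives
$$G(\nu)=-2|I|p_i\langle X_i,y\rangle.$$
If $\langle X_i,y\rangle<0$, then $V'=\mathbb Ry\oplus(V'\cap X_i^\perp)$. The summands are orthogonal for the form $A-\nu$, and the form is nonpositive on both. This contradicts $\lambda_1>\nu$. Hence $G(\nu)\le0$. ∎

### 3.4. Proof of Proposition 2

**Step 1: a low idle eigenvalue.** In (I), $\lambda+1/\lambda>2\rho$ for all $\lambda>0$. After transposing, we may therefore assume $\sum_l(\lambda_l-\rho)>0$. By (7), $B$ has an idle eigenvalue below $\rho$.

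In (II), $n\ne k$. After transposing, either $\sum\lambda_l>0$, or $\sum\lambda_l=0$ and $n>k$. By (7), $B$ has a nonpositive idle eigenvalue.

Let $\nu$ be the smallest idle eigenvalue of $B$. Put $\chi(\lambda)=\rho-1/\lambda$ in (I) and $\chi(\lambda)=\lambda$ in (II). Write $x_l=\chi(\lambda_l)$ and $x_*=\chi(\nu)$. Then
$$\operatorname{tr}\chi(A)\ge0,\qquad\sum_l\omega_lx_l\le0,\qquad x_*\le0,\tag{11}$$
and $x_*<0$ in (I).

If $a(\nu)=0$, then (11) forces case (II) with $A=0$ and $\nu=0$. Then $B\ge0$ has trace zero, so the stress is zero. Hence $a(\nu)\ge1$, and Lemma 4 applies.

**Step 2: the case $a(\nu)=1$.** All eigenvalues of $\chi(A)$ other than $x_1$ are at most $x_*$, and there is at least one such eigenvalue. By (11), $x_1$ is positive and is at least the sum of their absolute values.

The inequality $G(\nu)\le0$ gives $\sum_l\omega_l/(x_*-x_l)\le0$. In (I) this follows from the identity $(\nu-\lambda_l)^{-1}=\nu^{-1}+\nu^{-2}(x_*-x_l)^{-1}$. Therefore
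$$\sum_{l\ge2}\frac{\omega_l}{|x_l|}\le\sum_{l\ge2}\frac{\omega_l}{x_*-x_l}\le\frac{\omega_1}{x_1-x_*}\le\frac{\omega_1}{x_1}\le\sum_{l\ge2}\frac{\omega_l|x_l|}{x_1^2}\le\sum_{l\ge2}\frac{\omega_l}{|x_l|}.$$
Equality holds throughout. So $x_*=0$, we are in (II), $d=2$ and $\lambda_2=-\lambda_1$. By (7), all idle eigenvalues of $A$ and $B$ vanish.

If $n\ge5$, then 0 is an inactive cluster eigenvalue of $B$, and $n-2\ge3$ rows of $X$ coincide. This is impossible for $n$ vectors of equal length that sum to zero. So $n\le4$, and likewise $k\le4$. These shapes are excluded by hypothesis.

**Step 3: the case $a(\nu)\ge2$.** Now $\nu$ is simple, with eigenvector $u_*$, and $G(\nu)=0$. Hence $\lambda_d<\nu$, and $d\ge a(\nu)+1\ge3$. Every active $\lambda$ has $a(\lambda)\ge2$ or $b(\lambda)\ge2$. By Lemma 3, the $\lambda_l$ are distinct.

The form $q$ is positive definite on the span of the matrices $u_mv_l^T$ with $l<m$ and $u_*v_l^T$ with $\lambda_l>\nu$. By (P1), $\mathcal D$ has rank at most $d+(d-1)$ on this span. So (6) gives
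$$\binom d2+a(\nu)\le2d-1,$$
which forces $d=3$ and $a(\nu)=2$.

Thus $G$ has two zeros, $\nu\in(\lambda_3,\lambda_2)$ and $\nu'\in(\lambda_2,\lambda_1)$. With $S=\lambda_1+\lambda_2+\lambda_3$, their sum is
$$\nu+\nu'=S-\langle\lambda\rangle.$$
Since $G$ decreases between its poles, Lemma 4 shows that every idle eigenvalue of $B$ other than $\nu$ is at least $\nu'$. Note that $n\ge5$ and $k\ge4$.

In (II), the idle eigenvalues of $A$ are at most $\nu\le0$ and sum to $-S$. So $S\ge0$ and $\nu'>0$. There are two possibilities.

* If $n\ge6$, then $0=\operatorname{tr}B\ge2S+(n-6)\nu'$. So $n=6$, $S=0$ and $\nu<0$. Then $A$ has no idle eigenvalue, and $k=4$.
* If $n=5$, then $\nu=-S$ and $\nu'=2S$, so $\nu<0$. Then $A$ has exactly one idle eigenvalue, and $k=5$.

Neither shape is coprime. This completes case (II).

In (I), the idle eigenvalues of $A$ are at most $\nu<\rho$, so (7) gives $\sum1/\lambda_l\le3\rho$. Hence $S\ge3/\rho$ and $\nu+\nu'\ge2/\rho$. If $n\ge6$, then $\operatorname{tr}B\ge(n-1)/\rho$, contrary to (7). So $n=5$ and $S+\nu\le4\rho$.

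If $k\ge5$, then (7) also gives $\sum1/\lambda_l+1/\nu\le4\rho$. Adding the last two inequalities yields $8\le8\rho$, which is false. So $k=4$.

**Step 4: two-cycles of shape $5\times4$.** For $\lambda_l>\lambda_m$, the matrix $N=z_mu_mv_l^T-z_lu_lv_m^T$ satisfies
$$\mathcal D(N)=\big(0,(z_m^2-z_l^2)\,v_l\circ v_m\big),\qquad q(N)=(\lambda_l-\lambda_m)(z_m^2-z_l^2).$$
This remains true for idle eigenvectors if we give them singular value 0. Matrices from different pairs are $q$-orthogonal. So (6) and its transpose give the following.

* The products $v_l\circ v_m$ with $\lambda_l>\lambda_m$ and $z_l<z_m$ are linearly independent.
* The products $u_l\circ u_m$ with $\lambda_l>\lambda_m$ and $w_l>w_m$ are linearly independent.

The second family contains $u_1\circ u_*$ and $u_2\circ u_*$. If $w_1>w_2$, it contains three products of three vectors, contrary to (P1). So $w_1\le w_2$. If $w_1>w_3$, it then contains four products of four vectors. So $w_1\le w_3$ as well.

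It follows that $z_1<z_2,z_3$ and $\omega_1<\omega_2,\omega_3$. The first family thus contains $v_1\circ v_2$ and $v_1\circ v_3$. Their independence shows that $\lambda_1$ is a Cauchy eigenvalue of $A$. By (P1) we also have $z_2\ge z_3$, whence $\omega_2>\omega_3$. Since $A$ has only three eigenvalues, at least one of $\lambda_2,\lambda_3$ is also Cauchy for $A$.

Put $y_l=1/\lambda_l$ and
$$\tilde G(y)=\sum_l\frac{\omega_l}{y-y_l},\qquad\tilde\psi(y)=\sum_j\frac{s_j}{y-s_j}=4\rho\,\frac{\prod_l(y-y_l)}{\prod_j(y-s_j)}.$$
By the transpose of (8), $\tilde G/\tilde\psi=n-\sum_lc_l(y-y_l)^{-2}$ for some constants $c_l$. This function has no residues. So when $\lambda_l$ is Cauchy for $A$, the functions $(y-y_l)\tilde G$ and $\tilde\psi/(y-y_l)$ have the same logarithmic derivative at $y_l$. Moreover, $\tilde\psi(y_l)=0$ gives $\sum_j1/(y_l-s_j)=4/y_l$. We obtain
$$\sum_{m\ne l}E_{lm}=4w_l^2,\qquad\text{where }E_{lm}=\frac{\omega_m-\omega_l}{y_m-y_l}.$$
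Here $E_{12},E_{13}>0>E_{23}$. For a Cauchy index $l\in\{2,3\}$, this gives
$$4w_l^2=E_{1l}+E_{23}<E_{12}+E_{13}=4w_1^2,$$
contradicting $w_1\le w_l$. ∎

## 4. Proof of Theorem 2

By transposition assume $n\ge k$, allowing either starting order. Let $\mathcal R^\circ\subset\mathcal R$ consist of the matrices with no constant column. By Lemma 1, $F$ is an analytic self-map of $\mathcal R^\circ$.

**Lemma 5.** Preimages of null subsets of $\mathcal R$ are null, both under $F$ and under the map sending an input to its first row-standardized iterate.

*Proof.* The complement of $\mathcal R^\circ$ has codimension at least $n-1\ge2$, so $\mathcal R^\circ$ is connected. By analyticity, the claim for $F$ follows once $DF$ is invertible at one point.

Divide the rows into $k$ nonempty classes with proportions $p_1,\dots,p_k$. Let each row of $X$ in class $a$ be the standardization of $\mathbf e_a$. Put $w_j=\sqrt{p_j/(1-p_j)}$. In $Y=\mathsf C(X)$, column $j$ equals $1/w_j$ on class $j$ and $-w_j$ elsewhere.

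Suppose $DF(X)H=0$. Since $DF(X)$ commutes with permutations within classes, we may assume that $H$ either sums to zero on each class or is constant on each class.

In the first case, the column moments do not change to first order. Row $i$ of $F(X)$ is the normalization of $\widehat{1/s}\,(X_i-\bar X)$, where $\bar X$ is the mean row and $s$ lists the column standard deviations. So $H_i$ is parallel to $X_i-\bar X$. But $H_i\perp X_i$ and $\langle X_i-\bar X,X_i\rangle>0$, so $H=0$.

In the second case, index rows by classes and put $H'=D\mathsf C(X)H$. Tangency to $\mathcal C$ gives $H'_{jj}=0$ and $\sum_ap_aH'_{aj}=0$. Each row $H'_a$ lies in $\operatorname{span}(\mathbf 1,Y_a)$. Hence $p_aH'_{aj}=t_a(1+w_aw_j)$ for $j\neq a$, with some numbers $t_a$. Writing $S_0=\sum t_a$ and $S_1=\sum w_at_a$, the column conditions become
$$t_j=(1-p_j)(S_0+w_jS_1).$$
Multiplying by $w_j$ and summing gives $S_0=0$. Summing directly then gives $S_1=0$. Hence $H'=0$, so $H_{aj}=\alpha_j$ for $a\ne j$, with some numbers $\alpha_j$. Tangency to $\mathcal R$ gives $H_{aa}=0$ and zero row sums. This forces $\alpha=0$, and so $H=0$.

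Finally, $\mathsf R$ and $\mathsf C$ are submersions from their domains in $\mathbb R^{n\times k}$ onto $\mathcal R$ and $\mathcal C$. The restriction of $\mathsf R$ to $\mathcal C$ has a connected domain of full measure and is a submersion at the matrix $Y$ above. It is therefore a submersion almost everywhere. This covers both starting orders. ∎

At a two-cycle, give $T_X\mathcal R$ and $T_Y\mathcal C$ the squared norms $\sum r_iH_{ij}^2$ and $\sum s_jH_{ij}'^2$. The derivative of standardization is orthogonal projection onto the tangent space, divided by the standard deviation. Hence
$$\langle D\mathsf C\,H,H'\rangle_s=\langle H,H'\rangle=\langle H,D\mathsf R\,H'\rangle_r.$$
So $DF=(D\mathsf C)^*D\mathsf C$. By Proposition 2, inequality (5) fails, which means that $DF$ has an eigenvalue greater than 1.

The rest is the usual saddle-avoidance argument; compare [4]. Split the tangent space into the spectral subspaces $E_+$ and $E_-$ for eigenvalues above 1 and in $[0,1]$. Consider two orbits that remain in a small coordinate neighborhood of $X$. If their difference $\Delta\ne0$ satisfies $|\Delta_+|\ge|\Delta_-|$, this inequality persists and $|\Delta_+|$ grows geometrically, which is impossible. So the points whose orbits stay in the neighborhood lie on a Lipschitz graph over $E_-$, and they form a null set.

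Countably many such neighborhoods cover all two-cycles. By Lemma 5, the inputs that converge to a two-cycle form a null set. Theorem 1 completes the proof. ∎

## 5. Regular limits and the proof of Theorem 4

The *residual* $e(X)\in V\times V$ of $X\in\mathcal R$ is defined by
$$e_j=\frac1n\sum_i\Big(X_{ij},\ \frac{X_{ij}^2-1}2\Big).$$
Matrices in $\mathcal C$ have an analogous row residual in $U\times U$. Let $|\cdot|_2$ and $|\cdot|_\infty$ denote the root-mean-square and maximum norms. For any matrix $X$ and any $(\alpha,\beta)\in V\times V$, put
$$\big(\Gamma_X(\alpha,\beta)\big)_i=\frac1k\sum_j(\alpha_j+\beta_jX_{ij})\,(1,X_{ij}).$$
Let $\gamma(X)$ be the $|\cdot|_2$-operator norm of $P\Gamma_X:V\times V\to U\times U$. Taking adjoints gives $\gamma(X^T)=\gamma(X)$.

At a doubly standardized $X$, the map $\Gamma_X$ is the orthogonal projection from the nontrivial normals of $\mathcal C$ to those of $\mathcal R$, written in isometric coordinates. By (4), $\gamma(X)<1$ exactly when $X$ has no nonzero stress. We then call $X$ *regular*. The derivative $DF(X)$ is the product of the projections onto the two tangent spaces. Two subspaces have the same nonzero principal angles as their orthogonal complements. So at a regular point, $\gamma(X)^2$ is the largest eigenvalue of $DF(X)$ other than 1.

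The next lemma is an entrywise form of local linear convergence [5], with constants independent of the dimensions.

**Lemma 6.** Fix $\gamma_0<1$. There are constants $c,K$, depending only on $\gamma_0$, with the following property. Suppose $X^{(1)}\in\mathcal R$ satisfies
$$|X^{(1)}|_\infty\le M,\qquad|e(X^{(1)})|_\infty\le\varepsilon,\qquad\gamma:=\gamma(X^{(1)})\le\gamma_0,\qquad M^4\varepsilon\le c.$$
Then the iterates converge to a regular $X^\infty$ with $|\gamma(X^\infty)-\gamma|\le KM^4\varepsilon$, and
$$|X^{(m)}-X^\infty|_\infty\le KM^3\varepsilon\,(\gamma+KM^4\varepsilon)^{m-2}\qquad(m\ge2).$$

*Proof.* Note that $M\ge1$. Suppose $X\in\mathcal R$ has entries bounded by $2M$ and a small residual $e=(\alpha,\beta)$. Then
$$\mathsf C(X)_{ij}=X_{ij}-\alpha_j-\beta_jX_{ij}+O(M|e_j|^2).$$
So the row residual of $\mathsf C(X)$ is $e'=-\Gamma_Xe+O(M^2|e|_2^2)$ entrywise. Since $e'\in U\times U$, we obtain, with absolute constants,
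$$|e'|_2\le\big(\gamma(X)+KM^2|e|_2\big)|e|_2,\qquad|e'|_\infty\le KM^2|e|_2,\qquad|\mathsf C(X)-X|_\infty\le KM|e|_\infty.$$
The same bounds hold for row steps. Also $|\gamma(X)-\gamma(X')|\le KM|X-X'|_\infty$ for matrices with entries bounded by $2M$.

As long as $|e|_2$ contracts by the factor $(1+\gamma_0)/2$ at each step, the total displacement is at most $KM^3\varepsilon$. The next contraction factor is then at most $\gamma+KM^4\varepsilon$. For small $c$ this closes the induction. Summing the displacements gives the result. ∎

In particular, **every orbit that converges to a regular point converges exponentially fast.**

*Proof of Theorem 4.* The rows of $X=X^{(1)}$ are independent and uniform on the sphere of radius $\sqrt k$ in $V$. Their coordinates have mean 0 and variance 1, and are subgaussian uniformly in $k$. By Bernstein's inequality and a union bound, we may take $M=K\sqrt L$ and $\varepsilon=K\sqrt{L/n}$ outside an event of probability $Ke^{-L}$.

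Let $\Gamma_i:V\times V\to\mathbb R^2$ be the $i$th component of $\Gamma_X$. With $x=X_i$,
$$\Gamma_i(\alpha,\beta)=\tfrac1k\big(\langle\beta,x\rangle,\ \langle\alpha,x\rangle+\langle x,\hat\beta x\rangle\big).$$
We have $\operatorname{tr}\hat\beta=0$ and $\operatorname{tr}\hat\beta^2=(1-2/k)|\beta|^2$. Odd moments on the sphere vanish, and
$$\mathbb E\langle\alpha,x\rangle^2=\frac k{k-1}|\alpha|^2,\qquad\mathbb E\langle x,\hat\beta x\rangle^2=\frac{2k^2}{k^2-1}\operatorname{tr}\hat\beta^2.$$
Hence $\mathbb E\Gamma_i=0$ and
$$\mathbb E|\Gamma_i(\alpha,\beta)|^2=\frac1{k-1}|\alpha|_2^2+\frac3{k+1}|\beta|_2^2.$$
So $\mathbb E\Gamma_i^*\Gamma_i$ has operator norm $3/(k+1)$.

Now $\gamma(X)^2$ is the operator norm of $\frac1n\sum\Gamma_i^*\Gamma_i-\bar\Gamma^*\bar\Gamma$, where $\bar\Gamma=\frac1n\sum\Gamma_i$. The squared Hilbert–Schmidt norm of $\Gamma_i$ is at most $\frac1k\sum_j(1+X_{ij}^2)^2$. This quantity has uniformly bounded second moment, and it is at most $4M^2$ when $|X_i|_\infty\le M$. Truncating each summand to that event changes its expectation by $O(1/n)$. The bounded differences inequality, applied to the Hilbert–Schmidt norms of the centered truncated sums, gives
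$$\Big|\gamma(X)^2-\frac3{k+1}\Big|\le KM^2\sqrt{L/n}$$
outside an event of probability $Ke^{-L}$.

Apply Lemma 6 with $\gamma_0=0.95$, noting that $M^4\varepsilon=O(L^{5/2}n^{-1/2})$. ∎

## 6. Proof of Theorem 3

Assume again that $n\ge k$. By Theorem 2 and Lemma 6, it remains to treat orbits that converge to a doubly standardized point $X_*$ that is not regular. At such a point put
$$T=T_{X_*}\mathcal R\cap T_{X_*}\mathcal C=\ker De(X_*).$$
The symmetric operator $DF(X_*)$ is the identity on $T$. On the complement $T^\perp\subset T_{X_*}\mathcal R$, its spectrum lies in $[0,1)$.

### 6.1. Three columns

Let $k=3$. Write $X_{aj}=\sqrt2\cos(\theta_a-2\pi j/3)$ and $\zeta_a=e^{\mathrm i\theta_a}$. The residual is linearly equivalent to $(S_1,S_2)$, where $S_p=\sum_a\zeta_a^p$.

For a small residual $e$, one cycle moves all rows by the same circle map. This map is analytic in $e$ and has the form $\theta\mapsto\theta+f(\theta)+O(|e|^2)$. Here $f$ is linear in $e$ and has only the frequencies $\pm1,\pm2$. Uniformly in distinct $\zeta_a,\zeta_b$, the change in $\log|\zeta_a-\zeta_b|$ is therefore
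$$\frac{\mathrm i}2\,\frac{\zeta_a+\zeta_b}{\zeta_a-\zeta_b}\big(f(\theta_a)-f(\theta_b)\big)+O(|e|^2).$$
Sum over $a<b$. The main term is a combination, with coefficients $O(|e|)$, of
$$\sum_{a<b}(\zeta_a+\zeta_b)=(n-1)S_1,\qquad\sum_{a<b}(\zeta_a+\zeta_b)^2=(n-2)S_2+S_1^2$$
and their conjugates. So $\log\prod_{a<b}|\zeta_a-\zeta_b|$ changes by $O(|e|^2)=O(1-\rho_m)$. By (3), these changes are summable.

By Lemma 5, almost every orbit has distinct rows at all times. Its limit therefore has distinct rows.

If $n\ge5$, such a limit is regular. Otherwise (4) would give a nonconstant trigonometric polynomial of degree at most 2 with $n$ distinct critical points.

If $n=3$ or $4$, Newton's identities and $|\zeta_a|=1$ show that $S_1=S_2=0$ only at regular polygons. There $T$ is the one-dimensional tangent space to the curve of rotated polygons, which consists of fixed points. In coordinates $(y,z)\in T\times T^\perp$ that make this curve $\{z=0\}$, one cycle contracts $|z|$ by a fixed factor and moves $y$ by $O(|z|)$. So convergence is again exponential.

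### 6.2. Coprime shapes have at most one stress

**Lemma 7.** If $\gcd(n,k)=1$, the stress space of any doubly standardized $X$ has dimension at most 1.

*Proof.* If $X$ had rank one, its entries would be $\pm1$, and both $n$ and $k$ would be even. So $X$ has rank at least 2. Suppose $(\delta,\beta)$ and $(\delta',\beta')$ are independent stresses. By (P2), $\beta,\beta'$ are independent, and so are $\delta,\delta'$.

Partition the columns into classes $J$ according to the value of $(\beta_j,\beta'_j)$. Then $V=V^0\oplus\bigoplus_JV_J$. Here $V^0$ consists of the vectors constant on each class, and $V_J$ consists of the zero-sum vectors supported on $J$.

We claim that $V^0$ is irreducible under $\hat\beta$ and $\hat\beta'$. Their commutator is $(\beta'\beta^T-\beta\beta'^T)/k$. So an invariant subspace either contains $\operatorname{span}(\beta,\beta')$ or is orthogonal to it. In the second case it is closed under entrywise multiplication by $\beta$ and $\beta'$, and hence by the class indicators. Its vectors then sum to zero on every class, so it is zero if it lies in $V^0$. Applying this to an invariant subspace of $V^0$ and its orthogonal complement proves the claim.

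Since $\dim V^0\ge2$, the joint eigenspaces are exactly the nonzero $V_J$. Decompose $U=U^0\oplus\bigoplus_IU_I$ in the same way. Because $X$ intertwines the two pairs of operators, $X$ and $X^T$ respect the joint eigenspaces. They therefore also map $V^0$ and $U^0$ into each other. By irreducibility, $X^TX$ on $V^0$ and $XX^T$ on $U^0$ equal the same scalar $t\ge0$.

Summing the squared column norms over $J$ gives $n|J|=t(1-|J|/k)+\|X|_{V_J}\|^2$. With the analogous identity for rows, we get
$$\frac{|J|}k=\frac{t+\|X|_{V_J}\|^2}{t+nk},\qquad\frac{|I|}n=\frac{t+\|X^T|_{U_I}\|^2}{t+nk}.$$
If some $X|_{V_J}\ne0$, choose $I$ with the same joint eigenvalue. Otherwise choose any $I$ and $J$. In both cases $0<|J|/k=|I|/n<1$, which contradicts coprimality. ∎

### 6.3. Slow orbits form a null set

Let $\gcd(n,k)=1$ and $k\ge4$, and let $X_*$ be nonregular. By Lemma 7, its stress is unique up to scale. Proposition 2, applied to the stress and its negative, shows that $q$ is indefinite on $T$. By Lemma 5 and a countable covering, Theorem 3 follows from the next lemma.

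**Lemma 8.** The point $X_*$ has a neighborhood with the following property. The points whose orbits remain in it and converge to a doubly standardized matrix, but not exponentially fast, form a null set.

*Proof.* **Reduction to a center manifold.** We use the center manifold theorem for maps [2, §2.8; 7, §2]. It states that a smooth map, at a fixed point where the spectrum of its derivative lies in the closed unit disc, has a locally invariant manifold tangent to the spectral subspace of the unimodular eigenvalues. This manifold can be taken of any prescribed finite smoothness, and the map need not be invertible.

Choose coordinates $(y,z)\in T\times T^\perp$, isometric at $X_*=0$, in which a sufficiently smooth center manifold is $\mathcal W=\{z=0\}$. Cut off the nonlinear part of $F$ outside a small ball. Then $F$ is globally $C^1$-close to its linear part and has bounded second derivatives. Put $F_0=F|_{\mathcal W}$ and $(y_m,z_m)=F^m(y,z)$.

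As functions of $(y,z)$, both $z_m$ and $y_{m+1}-F_0(y_m)$ decay geometrically in $C^1$ on bounded sets. The first two derivatives of $F_0^{-m}$ grow at an exponential rate that can be made arbitrarily small. So $\pi=\lim_mF_0^{-m}(y_m)$ converges in $C^1$. It satisfies $\pi F=F_0\pi$ and is the identity on $\mathcal W$. Thus $\pi$ is a submersion near 0, and each orbit approaches its $\pi$-image exponentially fast. It therefore suffices to prove the lemma for $F_0$.

**The form of $F_0$.** The map $F$ is an analytic function of the pair $(X,e(X))$ that reduces to $X$ when $e=0$. So in coordinates, $F(x)-x=\mathcal V(x)e(x)$ for a smooth matrix $\mathcal V$.

The cokernel of $De(0)$ is the one-dimensional stress space. The $z$-component $\mathcal V_z(0)$ maps $\operatorname{im}De(0)$ isomorphically onto $T^\perp$. On $\mathcal W$ we have $\mathcal V_ze=0$, so there $e$ lies in a smoothly varying line transverse to $\operatorname{im}De(0)$. Since $\|X-\mathsf C(X)\|^2=n|e|^2+O(|e|^3)$ is analytic in $e$, it follows that
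$$\|X-\mathsf C(X)\|^2=g^2\quad\text{on }\mathcal W.$$
Here $g$ is a smooth positive multiple of $\langle e,(\alpha,\beta)\rangle$, with $(\alpha,\beta)$ as in (4).

By (4), $g$ has a critical point at 0, and its Hessian there is a positive multiple of $q|_T$. This Hessian is indefinite. In particular, $\{g=0\}$ is null near 0.

Taylor expansion of $\mathsf R$ gives
$$F(X)-X=-\tfrac12\operatorname{grad}_{\mathcal R}\|X-\mathsf C(X)\|^2+O(\|X-\mathsf C(X)\|^2).$$
Projecting onto the tangent space of $\mathcal W$, we obtain
$$F_0(y)=y+g(y)\xi(y),\qquad\xi=-\operatorname{grad}_{\mathcal W}g+O(|g|),\tag{12}$$
with $\xi$ smooth. The matrix $Q=D\xi(0)$ is symmetric and indefinite.

Below, $o(1)$ denotes a quantity that becomes uniformly small as the neighborhood shrinks. By (12), $g(F_0y)=g(y)(1+o(1))$, so the sign of $g$ is constant along an orbit. Points with $g=0$ are fixed. The two signs are treated in the same way, so assume $g>0$. By (2), $g_m^2-g_{m+1}^2\ge cg_m^2|\xi_m|^2$ along an orbit. Hence
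$$g_m-g_{m+1}\ge cg_m|\xi_m|^2,\qquad\xi_{m+1}=\xi_m+g_m(Q+o(1))\xi_m.\tag{13}$$
If $\xi_m$ has a nonzero limit, convergence is exponential. It remains to show that the set $\mathcal S$ of points whose orbits stay nearby, with $g_m\downarrow0$ and $\xi_m\to0$, is null.

**A cone argument.** Let $E_+\ne0$ and $E_-$ be the positive and nonpositive spectral subspaces of $Q$. Consider a step of the form
$$\Delta'=\Delta+\epsilon\,(Q-\Theta+o(1))\Delta,\tag{14}$$
where $\epsilon>0$ is small and $\Theta$ is bounded, positive semidefinite and supported on $E_-$. Then
$$|\Delta'_+|\ge(1+c\epsilon)|\Delta_+|-o(\epsilon)|\Delta|,\qquad|\Delta'_-|\le|\Delta_-|+o(\epsilon)|\Delta|.$$
Fix $\kappa>0$. In a small enough neighborhood, the step preserves the cone $|\Delta_+|\ge\kappa|\Delta_-|$ and does not decrease $|\Delta_+|$ within it.

Apply this to $\xi_m$ along an orbit in $\mathcal S$. Since $\xi_m\to0$, we get $|\xi_+|=o(|\xi|)$. By (13), $|\xi_m|^2-Kg_m$ is nondecreasing for a suitable $K$, and it tends to 0. Therefore
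$$|\xi|^2\le Kg\quad\text{and}\quad|\xi_+|=o(\sqrt g)\qquad\text{on }\mathcal S.\tag{15}$$

Now suppose $y,y'\in\mathcal S$ and that $\Delta=y-y'\ne0$ satisfies $|\Delta_+|\ge|\Delta_-|$. Let bars denote averages over the two points. Since $\xi(y)-\xi(y')=(Q+o(1))\Delta$, taking $E_+$-components and using (15) gives
$$|\Delta|=o(\sqrt{\bar g}).\tag{16}$$
By (12), (15) and (16),
$$g(y)-g(y')=-\langle\bar\xi,\Delta\rangle+o(\sqrt{\bar g})|\Delta|.$$
Hence the next difference,
$$F_0(y)-F_0(y')=\Delta+\bar g\,\big(\xi(y)-\xi(y')\big)+\big(g(y)-g(y')\big)\bar\xi,$$
has the form (14) with $\epsilon=\bar g$ and $\Theta=\bar\xi_-\bar\xi_-^T/\bar g$.

By induction, the difference of the two orbits stays in the cone, and $|\Delta_+|$ never decreases. This contradicts (16), because $\bar g\to0$. So $\mathcal S$ lies on a Lipschitz graph over $E_-$ and is null. ∎
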